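# A two-sided cluster method for consecutive patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic number of permutations that avoid one set of consecutive patterns while their inverses avoid another. For any two patterns $\sigma$ and $\tau$ of length at least 3, the two conditions are asymptotically independent up to the factor $e^{2\kappa_\sigma\kappa_\tau}$, where $\kappa_\sigma$ is the limiting amount by which avoiding $\sigma$ lowers the mean inverse descent number. For arbitrary finite sets of patterns with positive growth rates, the corresponding factor converges to a positive limit along each residue class of some modulus. The proof rests on a cluster expansion which treats a permutation and its inverse together. As an application, we show that the asymptotic normality of inverse statistics, predicted by Zhuang for two families of patterns, holds for every finite set of patterns with positive growth rate.

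**Keywords:** consecutive patterns, inverse statistics, cluster method, Malvenuto–Reutenauer algebra, asymptotic enumeration

## 1. Introduction

We write $\mathfrak S_n$ for the set of permutations $\pi=\pi_1\cdots\pi_n$ of $[n]=\{1,\dots,n\}$. The *pattern* of a sequence of distinct real numbers is the permutation whose letters are in the same relative order, so $5827$ has pattern $2413$. An *occurrence* of $\sigma$ in $\pi$ is a string of adjacent letters with pattern $\sigma$, and $\operatorname{occ}_\sigma(\pi)$ is the number of occurrences. All patterns in this paper are consecutive in this sense.

For a finite set $\Gamma$ of patterns, let $\mathfrak S_n(\Gamma)$ consist of the permutations that *avoid* $\Gamma$, meaning that no member of $\Gamma$ occurs in them. Put $\alpha_n(\Gamma)=|\mathfrak S_n(\Gamma)|$. Avoidance is not preserved by taking inverses: $1423$ avoids $123$, but its inverse $1342$ does not.

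The systematic study of consecutive patterns began with Elizalde and Noy [7], who later adapted the Goulden–Jackson cluster method [11] to permutations [8]. The *growth rate* $\rho_\Gamma=\lim(\alpha_n(\Gamma)/n!)^{1/n}$ exists, and it is positive for a single pattern of length at least 3 [6]. Ehrenborg, Kitaev, and Perry [5] proved Warlimont's conjecture that $\alpha_n(\sigma)/n!$ is then asymptotic to a constant times $\rho_\sigma^n$.

Zhuang [17] asked how avoidance affects the inverse. By lifting the cluster method to the Malvenuto–Reutenauer algebra, he counted the permutations avoiding a monotone or transpositional pattern by $\operatorname{ides}$, $\operatorname{ipk}$, and $\operatorname{ilpk}$. These are the numbers of descents, peaks, and left peaks of $\pi^{-1}$. He conjectured that the resulting polynomials are real-rooted, and hence that the statistics are asymptotically normal. His supporting intuition was that avoiding one pattern is too mild a condition to disturb them. The formulas require counting clusters by inverse statistics, which is difficult for a general pattern.

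Behind this question lies a symmetric one: how do local conditions on $\pi$ interact with local conditions on $\pi^{-1}$? When both depend only on descent sets, symmetric functions give exact formulas. This goes back to Foulkes [9], and was developed by Stanley [15] for doubly alternating permutations and by Gessel and Zhuang [10] for other descent statistics. For the pair $(\operatorname{des},\operatorname{ides})$, Vatutin [16] proved a central limit theorem, and Bercu, Bonnefont, Fredes, and Richou [2] proved sharp large deviations. Chatterjee and Diaconis [3] extended the central limit theorem to arbitrary local statistics of a uniform permutation and its inverse. Avoidance is an exponentially rare event which in general is not determined by the descent set, so these results do not reach it. To our knowledge, even the exponential order of the number of permutations that avoid $132$ together with their inverses has not been determined before.

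The main result of this paper solves the symmetric problem asymptotically for all finite sets of patterns with positive growth rates.

### 1.1. Two-sided avoidance

Let $\alpha_n(\Gamma,\Delta)$ be the number of $\pi\in\mathfrak S_n(\Gamma)$ with $\pi^{-1}\in\mathfrak S_n(\Delta)$.

**Theorem 1.1.** *Let $\sigma$ and $\tau$ be patterns of length at least 3. The limit*
$$\kappa_\sigma=\lim_{n\to\infty}\Bigg(\frac{n-1}{2}-\frac1{\alpha_n(\sigma)}\sum_{\pi\in\mathfrak S_n(\sigma)}\operatorname{ides}(\pi)\Bigg)$$
*exists, and*
$$\alpha_n(\sigma,\tau)\sim e^{2\kappa_\sigma\kappa_\tau}\,\frac{\alpha_n(\sigma)\,\alpha_n(\tau)}{n!}.$$

Thus the whole interaction between the two sides is determined by the mean of one of Zhuang's statistics. For example, the factor $e^{2\kappa_\sigma\kappa_\tau}$ is about $2.077$ for $(123,123)$, $0.837$ for $(123,132)$, and $1.044$ for $(132,132)$.

**Theorem 1.2.** *Let $\Gamma$ and $\Delta$ be finite sets of patterns with positive growth rates. There is an integer $p\ge1$ such that*
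$$\frac{n!\,\alpha_n(\Gamma,\Delta)}{\alpha_n(\Gamma)\,\alpha_n(\Delta)}$$
*converges to a finite positive limit along each residue class modulo $p$. In particular, $(\alpha_n(\Gamma,\Delta)/n!)^{1/n}\to\rho_\Gamma\rho_\Delta$.*

The hypothesis cannot be dropped, since the ratio is $n!$ when $\Gamma=\Delta=\{21\}$. Both theorems are special cases of Theorem 4.1, which also allows occurrences to be weighted.

Call a sequence of statistics $X_n$ on $\mathfrak S_n$ *local* if $X_n(\pi)=\sum_i\chi_{n,i}(\pi_i\cdots\pi_{i+m-1})$, where $m$ is fixed and each $\chi_{n,i}$ is a function of the pattern with $|\chi_{n,i}|\le1$.

**Theorem 1.3.** *Let $\Gamma$ be a finite set of patterns with positive growth rate. Let $X_n$ be a local statistic whose mean over $\mathfrak S_n$ is $e_n$ and whose variance over $\mathfrak S_n$ is $v_n$, with $\liminf v_n/n>0$. If $\pi$ is uniform in $\mathfrak S_n(\Gamma)$, then $(X_n(\pi^{-1})-e_n)/\sqrt{v_n}$ converges in distribution to a standard normal variable.*

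This applies to $\operatorname{ides}$, $\operatorname{ipk}$, and $\operatorname{ilpk}$, and also to the inverse major index after division by $n$.

### 1.2. Outline

Section 2 collects background on local weights, transfer operators, and the cluster method. Section 3 develops the two-sided expansion. Its leading terms come from pairs of points of $\pi$ that are close both in position and in value. Such pairs play the same role as the entries equal to 2 in the asymptotic enumeration of sparse contingency tables [1]. Section 4 proves Theorems 1.1 and 1.2. Section 5 proves Theorem 1.3, computes $\kappa$ from clusters, and gives asymptotics for Zhuang's polynomials for every pattern. Section 6 lists some open problems.

## 2. Preliminaries

### 2.1. Local weights

Throughout, $\mathbb E$ denotes the average over $\mathfrak S_n$, and $u^*(\pi)=u(\pi^{-1})$. We often realize $\pi$ as the pattern of independent uniform variables $Y_1,\dots,Y_n\in(0,1)$. The patterns of $\pi$ on disjoint intervals are independent.

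Fix $m\ge2$ and $C\ge1$. A *local weight* on $\mathfrak S_n$ is a product $f$ of factors with values in $[0,1]$. Each factor is attached to an interval of at most $m$ positions, called its *window*, and depends only on the pattern there. For an interval $I$, let $f_I$ be the product of the factors whose windows lie in $I$. We say that $f$ is *dominated* by numbers $\lambda_1,\dots,\lambda_n\ge1/C$ if
$$\mathbb Ef_I\le C\lambda(I)\quad\text{for every interval } I,\qquad\text{where }\lambda(I)=\prod_{i\in I}\lambda_i.$$
The letter $K$ denotes constants that depend only on $m$ and $C$ and may change from line to line.

A *pair* is a 2-element subset of $[n]$. Let $\mathbf P=(P_1,\dots,P_a)$ be a tuple of disjoint pairs, let $\mathbf y=(y_1,\dots,y_a)$ have distinct entries in $(0,1)$, and let $\eta\in\{\pm1\}^a$. Form $Y^\eta$ from $Y$ by setting both coordinates in $P_j$ equal to $y_j$. Break this tie so that the two coordinates increase if $\eta_j=1$ and decrease if $\eta_j=-1$. For a function $u$ on $\mathfrak S_n$, define
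$$\partial_{\mathbf P}u(\mathbf y)=\sum_\eta\eta_1\cdots\eta_a\,\mathbb Eu(Y^\eta).$$

If $f$ is a local weight, then $\partial_{\mathbf P}f=0$ unless every $P_j$ has diameter less than $m$. Removing the pairs from $[n]$ leaves at most $2a+1$ intervals, so a dominated weight satisfies
$$|\partial_{\mathbf P}f(\mathbf y)|\le K^{a+1}\lambda([n]).\tag{2.1}$$

Put $\delta(\pi)=n-1-2\operatorname{ides}(\pi)$. This is the number of pairs of consecutive values appearing in increasing order, minus the number appearing in decreasing order. Two given positions hold consecutive values in a given order with probability $1/n$. Conditionally on this event, $\pi$ is distributed as the pattern of the corresponding $Y^\eta$ with $y$ uniform. Hence
$$\mathbb E[u\delta]=\frac1n\sum_P\int_0^1\partial_Pu(y)\,dy.\tag{2.2}$$

### 2.2. Pattern weights and transfer operators

Let $d=m-1$. A *pattern weight* is a function of the form
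$$f(\pi)=b_0(\pi_1\cdots\pi_d)\,b_1(\pi_{n-d+1}\cdots\pi_n)\prod_{i=1}^{n-d}w(\pi_i\cdots\pi_{i+d}),$$
where $w\ge0$ and $b_0,b_1>0$ are functions of the pattern that do not depend on $n$. Examples are the indicator of $\mathfrak S_n(\Gamma)$, the function $s^{\operatorname{occ}_\sigma}$ for $s\ge0$, and $t^{\operatorname{des}}$, $t^{\operatorname{pk}}$, $t^{\operatorname{lpk}}$ for $t>0$. After rescaling we may assume that $w,b_0,b_1\le1$. The *growth rate* $\lambda=\lim(\mathbb Ef)^{1/n}$ exists by submultiplicativity.

A *state* is a point of $(0,1)^d$ with distinct coordinates, and a *simplex* is the set of states with a given pattern. Following [5], define an operator on $L^2((0,1)^d)$ by
$$T\psi(y_1,\dots,y_d)=\int_0^1w(y_1,\dots,y_d,y)\,\psi(y_2,\dots,y_d,y)\,dy.$$
Then $\mathbb Ef=\langle b_0,T^{n-d}b_1\rangle$.

A sequence in $(0,1)$ is *admissible* if every $m$ consecutive entries are distinct and have $w>0$. Its states are its strings of $d$ consecutive entries. For $k\ge d$, write $u\to v$ *in $k$ steps* if some admissible sequence of length $k+d$ begins with $u$ and ends with $v$. For fixed $k$, this is an open condition on $(u,v)$. It depends only on the relative order of the $2d$ coordinates, ties included, because increasing homeomorphisms of $(0,1)$ preserve admissibility. The operator $T^k$ has a bounded kernel, which is positive exactly at these $(u,v)$.

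Call $u$ *recurrent* if $u\to u$ in some number of steps. As for Markov chains, the recurrent states split into communicating *classes*. Each class has a period and splits into that many cyclically ordered *phases*. We write $1_\Omega$ for multiplication by the indicator of $\Omega$. Let $\lambda_{\mathcal K}$ be the spectral radius of $1_{\mathcal K}T1_{\mathcal K}$, and call a class $\mathcal K$ *dominant* if $\lambda_{\mathcal K}=\lambda$.

The next lemma is a Perron–Frobenius decomposition. The case of a single class was studied in [5].

**Lemma 2.1.**

(a) *Every phase is a union of simplices. An admissible sequence that leaves a class never returns to it.*

(b) *Every $\lambda_{\mathcal K}$ is positive. There is $p\ge m$, divisible by all the periods, with the following property. For each phase $\Omega$ of a class $\mathcal K$, put $\Theta_\Omega=1_\Omega T^p1_\Omega$. Then $(\Theta_\Omega/\lambda_{\mathcal K}^p)^k$ converges in norm to a rank-one projection $\Pi_\Omega$ whose kernel is positive almost everywhere on $\Omega\times\Omega$.*

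(c) *The growth rate $\lambda$ is the largest $\lambda_{\mathcal K}$, or $0$ if there are no classes. If $\lambda>0$ and $*$ is the set of states outside the dominant classes, then $1_*T1_*$ has spectral radius less than $\lambda$.*

*Proof.* (a) Recurrence depends only on the simplex. If $u\to u$ in $k$ steps, then $u\to u'$ and $u'\to u$ in $k$ steps for all $u'$ near $u$. So phases are open. Simplices are connected, so each recurrent simplex lies in one phase.

If states $u,x,v$ appear in this order with $u,v\in\mathcal K$, then attaching loops at both ends shows that $u\to x\to v$. Hence $x\in\mathcal K$.

(b) There are finitely many simplices, so we can choose $p\ge m$ such that $u\to u$ in $p$ steps for every recurrent $u$. If $u,v\in\Omega$, then $u\to v$ in $kp$ steps for all large $k$. Only finitely many relative orders of $(u,v)$ exist, so one $k$ serves for all of them. Thus some power of $\Theta_\Omega$ has a bounded positive kernel.

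We apply Jentzsch's theorem [13, §V.6]. It states that the spectral radius of such an operator is a positive, algebraically simple eigenvalue, with almost everywhere positive left and right eigenfunctions, and that all other eigenvalues have smaller modulus. The same then holds for $\Theta_\Omega$, which commutes with its powers and preserves positivity.

The operators $\Theta_\Omega$ for the phases of $\mathcal K$ are cyclic rearrangements of one product, and their direct sum is $(1_{\mathcal K}T1_{\mathcal K})^p$. So each has spectral radius $\lambda_{\mathcal K}^p$.

(c) Let $\mathcal N$ be the set of nonrecurrent states. The operator $(1_{\mathcal N}T1_{\mathcal N})^d$ is Hilbert–Schmidt. For $j\ge2$, the trace of its $j$th power is an integral over closed admissible sequences in $\mathcal N$, and so is zero. By Lidskii's theorem that the trace is the sum of the eigenvalues [14], this operator has no nonzero eigenvalue. Its spectral radius is therefore zero.

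By (a), an admissible sequence consists of a bounded number of stretches, each in one class or in $\mathcal N$. Summing over the polynomially many choices of endpoints gives the upper bounds. The inequality $\lambda\ge\lambda_{\mathcal K}$ follows from (b). ∎

We call $f$ *irreducible* if it has exactly one dominant class. This certainly holds when $w>0$. The following observation is essentially in [5].

**Lemma 2.2.** *If $\sigma$ has length at least 3 and $w$ vanishes exactly on the patterns containing $\sigma$, then $f$ is irreducible.*

*Proof.* It suffices to show that $u\to v$ for all states $u,v$ avoiding $\sigma$. By complementation, assume that $\sigma$ ends with a descent.

Follow $u$ by $m$ ascents, so that no occurrence ends at one of the new entries. Precede $v$ by $m$ steps of the kind opposite to the first step of $\sigma$, so that no occurrence begins at one of the new entries. After concatenating, any occurrence must lie within the two new runs.

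If $\sigma$ begins with a descent, then it has two descents, whereas the two runs together have at most one. Otherwise the runs form a sequence that increases and then decreases. An occurrence must contain the maximum and both of its neighbors, so $\sigma$ must be unimodal. In that case, choose the two neighbors in the order opposite to their order in $\sigma$. ∎

### 2.3. The cluster method in Malvenuto–Reutenauer

The Malvenuto–Reutenauer algebra [12] has a basis $\{\mathbf G_\pi\}$. The product $\mathbf G_\pi\mathbf G_\tau$ is the sum of all $\mathbf G_\upsilon$ such that $\upsilon$ is a sequence with pattern $\pi$ followed by a sequence with pattern $\tau$. A $\sigma$-*cluster* $c$ is a permutation $\pi(c)$ of length at least 2 with $\operatorname{mk}(c)$ marked occurrences of $\sigma$, such that any two adjacent letters lie in a common marked occurrence. Zhuang's theorem [17, Theorem 3.1] states that
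$$\sum_\pi s^{\operatorname{occ}_\sigma(\pi)}\mathbf G_\pi=\Big(1-\mathbf G_1-\sum_c(s-1)^{\operatorname{mk}(c)}\mathbf G_{\pi(c)}\Big)^{-1}.\tag{2.3}$$
The map $\Psi(\mathbf G_\pi)=x^n/n!$, for $\pi\in\mathfrak S_n$, is a homomorphism.

The algebra also carries a scalar product that pairs $\mathbf G_\pi$ with $\mathbf G_{\pi^{-1}}$. In these terms, $\alpha_n(\sigma,\tau)$ is the scalar product of the degree $n$ parts of two series (2.3) at $s=0$.

## 3. The two-sided cluster method

### 3.1. Main result

Let $f$ and $g$ be local weights dominated by $(\lambda_i)$ and $(\mu_i)$, and put $\Lambda=\lambda([n])\mu([n])$. For a tuple $\mathbf Q$ of disjoint pairs, write $\mathbf Q/n=(\min Q_j/n)_j$. Define
$$S_a=\frac1{a!\,(2n^2)^a}\sum_{\mathbf P,\mathbf Q}\partial_{\mathbf P}f(\mathbf Q/n)\;\partial_{\mathbf Q}g(\mathbf P/n),$$
where $\mathbf P$ and $\mathbf Q$ each range over the $a$-tuples of disjoint pairs. Thus $S_0=\mathbb Ef\,\mathbb Eg$. At most $(mn)^{2a}$ summands are nonzero, so (2.1) gives
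$$|S_a|\le\Lambda K^{a+1}/a!.\tag{3.1}$$

**Theorem 3.1.** *For fixed $m$ and $C$, and uniformly in $f$ and $g$,*
$$\mathbb E[fg^*]=\sum_{a\ge0}S_a+o(\Lambda)\qquad(n\to\infty).$$

We first prove an exact formula for $\mathbb E[fg^*]$. We then bound its terms and identify those that survive in the limit.

### 3.2. An exact formula

Divide $[n]$ into intervals called *segments*, with lengths in $[L,2L)$, where $L\ge2m$ is chosen below. The boundary $e$ between adjacent segments $B$ and $B'$ is a *joint*. Let $W_e$ be the product of the factors of $f$ whose windows meet both $B$ and $B'$, so that $f=\prod_Bf_B\prod_eW_e$. Let $\widehat W_e$ be the conditional expectation of $W_e$ given the pattern on $B$ and the pattern on $B'$. Put $D_e=W_e-\widehat W_e$.

**Lemma 3.2.** *If $L$ is large enough in terms of $m$ and $C$, then $\mathbb E\big[f_Bf_{B'}|D_e|\big]\le\frac14\lambda(B\cup B')$.*

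*Proof.* Let $F$ consist of the $m-1$ positions on each side of $e$. For $i\in F$, let $r_i$ be the rank of $Y_i$ within its segment, divided by the length of that segment. Then $W_e$ depends only on $(Y_i)_{i\in F}$, and $\widehat W_e$ depends only on $(r_i)_{i\in F}$.

So $D_e$ is determined by $(Y_i)_{i\in F}$ and by the unordered sets of values on $B\setminus F$ and on $B'\setminus F$. It is therefore independent of the two patterns on these sets, and
$$\mathbb E\big[f_Bf_{B'}|D_e|\big]\le\mathbb Ef_{B\setminus F}\;\mathbb Ef_{B'\setminus F}\;\mathbb E|D_e|\le C^{2m}\lambda(B\cup B')\,\mathbb E|D_e|.$$

Let $V$ be $W_e$ evaluated at the $r_i$, with $V=0$ if there is a tie. Since $V$ is a function of the patterns on $B$ and $B'$, we have $\mathbb E|D_e|\le2\,\mathbb E|W_e-V|$. This is at most twice the probability that the $r_i$ are not ordered like the $Y_i$. That probability tends to $0$ as $L\to\infty$, by the law of large numbers. ∎

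Fix such an $L$. A *block* is a nonempty interval that is a union of segments. A *family* is a set of disjoint blocks, and its *gaps* are the maximal intervals that it leaves uncovered. A family without gaps is a *cutting*.

For a family $\mathcal I$, obtain $f^{\mathcal I}$ from $f$ by replacing $W_e$ with $D_e$ at each joint inside a block of $\mathcal I$, and with $\widehat W_e$ at each joint at the end of such a block. Expanding $W_e=\widehat W_e+D_e$ at the remaining joints gives
$$f^{\mathcal I}=\sum_{\text{cuttings }\alpha\supseteq\mathcal I}f^\alpha,\qquad\text{and in particular}\qquad f=\sum_\alpha f^\alpha.\tag{3.2}$$
The function $f^{\mathcal I}$ depends only on the patterns on the blocks and on the gaps of $\mathcal I$. Let $\bar f^{\mathcal I}$ be its average over the patterns on the gaps. We use the same notation for $g$.

For a block $I$ of positions and a block $J$ of values, the *cell* $c=(I,J)$ of $\pi$ consists of the points $(i,\pi_i)$ in $I\times J$. To *rearrange* a cell is to permute its values among its positions. Let $\mathsf M_c$ be the operator that averages a function on $\mathfrak S_n$ over all rearrangements of $c$. For cells in disjoint rectangles, these operators are commuting orthogonal projections. For families $\mathcal I$ and $\mathcal J$, put
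$$\mathsf R_{\mathcal I,\mathcal J}=\sum_{\mathcal C}\ \prod_{c\in\mathcal C}(1-\mathsf M_c)\prod_{c\in(\mathcal I\times\mathcal J)\setminus\mathcal C}\mathsf M_c,$$
where $\mathcal C$ ranges over the subsets of $\mathcal I\times\mathcal J$ that involve every block of both families. We think of the cells in $\mathcal C$ as marked. The splitting $1=\mathsf M_c+(1-\mathsf M_c)$ replaces the splitting $s=1+(s-1)$ of Goulden and Jackson.

**Theorem 3.3 (Two-sided cluster formula).** *We have*
$$\mathbb E[fg^*]=\mathbb Ef\,\mathbb Eg+\sum_{\mathcal I,\mathcal J\ne\emptyset}Z_{\mathcal I,\mathcal J},\qquad\text{where}\quad Z_{\mathcal I,\mathcal J}=\mathbb E\big[\bar f^{\mathcal I}\cdot\mathsf R_{\mathcal I,\mathcal J}(\bar g^{\mathcal J})^*\big].$$

*Proof.* Fix cuttings $\alpha$ and $\beta$, and put $u=f^\alpha$ and $v=(g^\beta)^*$. Expand the identity operator over the cells of $\alpha\times\beta$, and group the terms by the blocks that contain marked cells. This gives
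$$1=\sum_{\mathcal I\subseteq\alpha,\ \mathcal J\subseteq\beta}\mathsf R_{\mathcal I,\mathcal J}\mathsf M_{\rm out},$$
where $\mathsf M_{\rm out}$ is the product of the $\mathsf M_c$ with $c\notin\mathcal I\times\mathcal J$.

Let $\bar u$ be the average of $u$ over the patterns of $\pi$ on the blocks of $\alpha\setminus\mathcal I$. Let $\bar v$ be the average of $v$ over the patterns of $\pi^{-1}$ on the blocks of $\beta\setminus\mathcal J$. We claim that
$$\mathbb E[u\cdot\mathsf R_{\mathcal I,\mathcal J}\mathsf M_{\rm out}v]=\mathbb E[\bar u\cdot\mathsf R_{\mathcal I,\mathcal J}\bar v].\tag{3.3}$$

Condition on the sizes of all cells of $\alpha\times\beta$. Then $\pi$ is described by the following independent, uniformly distributed coordinates:

- for each $I\in\alpha$, the word recording which cell contains each position of $I$;
- for each $J\in\beta$, the word recording which cell contains each value of $J$;
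- the pattern of each cell.

The operator $\mathsf M_c$ averages out the pattern of $c$. The pattern of $\pi$ on $I$ corresponds bijectively to the word of $I$ together with the patterns of the cells $(I,\cdot)$. The analogous statement holds for $\pi^{-1}$ on $J$.

Let $\mathbb E'$ denote expectation given the cell sizes and the patterns of the cells in $\mathcal I\times\mathcal J$. On each side of (3.3), these patterns are the only coordinates shared by the two factors. So the left side equals $\mathbb E[\mathbb E'u\cdot\mathsf R_{\mathcal I,\mathcal J}\mathbb E'v]$, and the right side is the same expression with $\bar u$ and $\bar v$. Given the cell sizes, the patterns on the blocks of $\alpha\setminus\mathcal I$ are uniform and independent of all coordinates belonging to $\mathcal I$. Hence $\mathbb E'u=\mathbb E'\bar u$, and likewise $\mathbb E'v=\mathbb E'\bar v$. This proves (3.3).

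The operator on the right of (3.3) does not involve $\alpha$ or $\beta$. We may therefore sum over $\alpha\supseteq\mathcal I$ and $\beta\supseteq\mathcal J$ using (3.2), which gives $Z_{\mathcal I,\mathcal J}$. Finally, $\mathsf R_{\emptyset,\emptyset}=1$, while $\mathsf R_{\mathcal I,\mathcal J}=0$ if exactly one family is empty. ∎

### 3.3. Bounding the terms

Let $\mathcal I$ and $\mathcal J$ have $a\ge1$ and $b\ge1$ blocks, with total lengths $s$ and $s'$.

Split each block from left to right into *pieces* consisting of two segments, followed by a one-segment piece if necessary. Every piece has fewer than $4L$ elements. For a piece $A$ of $\mathcal I$, put $u_A=f_Bf_{B'}|D_e|$ if $A=B\cup B'$, and $u_A=f_B$ if $A=B$. With $G$ ranging over the gaps, we have
$$|f^{\mathcal I}|\le\prod_Au_A\prod_Gf_G,\qquad|\bar f^{\mathcal I}|\le U_f:=\prod_Au_A\prod_G\mathbb Ef_G.\tag{3.4}$$

Put $\theta=2^{-1/(2L)}$. A block $I$ with $k$ segments has $\lfloor k/2\rfloor$ pieces with two segments, and $4^{-\lfloor k/2\rfloor}\le2\theta^{|I|}$. So Lemma 3.2 and domination give
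$$\mathbb EU_f\le K^a\theta^s\lambda([n]).\tag{3.5}$$
Define $U_g$ from $g$ and $\mathcal J$ in the same way.

Call two values *linked* if they lie in the same block of $\mathcal J$, and in the same piece or in adjacent pieces. Let $\mathcal E$ be the event that $\pi(I)$ contains two linked values for every $I\in\mathcal I$. Also let
$$N(\pi)=\prod_{A,A'}|\pi(A)\cap A'|!,$$
where $A$ and $A'$ range over the pieces of $\mathcal I$ and of $\mathcal J$.

**Lemma 3.4.** *We have $|Z_{\mathcal I,\mathcal J}|\le2^{a+b}\,\mathbb EU_f\;\mathbb EU_g\;\mathbb E[1_{\mathcal E}N]$.*

*Proof.* The function $(\bar g^{\mathcal J})^*$ depends only on the left-to-right order of linked values. Rearranging a cell $(I,J)$ can change the left-to-right order of two values only if both lie in $\pi(I)$. So if $\pi(I)$ contains no two linked values, then $(1-\mathsf M_{I,J})(\bar g^{\mathcal J})^*$ vanishes at $\pi$ for every $J$. Each summand of $\mathsf R_{\mathcal I,\mathcal J}$ contains such a factor, and rearrangements preserve the sets $\pi(I)$. Hence $\mathsf R_{\mathcal I,\mathcal J}(\bar g^{\mathcal J})^*$ vanishes outside $\mathcal E$.

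By inclusion–exclusion,
$$\mathsf R_{\mathcal I,\mathcal J}=\sum_{\mathcal I'\subseteq\mathcal I,\ \mathcal J'\subseteq\mathcal J}(-1)^{|\mathcal I\setminus\mathcal I'|+|\mathcal J\setminus\mathcal J'|}\prod_{c\in(\mathcal I\times\mathcal J)\setminus(\mathcal I'\times\mathcal J')}\mathsf M_c.\tag{3.6}$$
Let $\pi'$ arise from $\pi$ by randomly rearranging a fixed set of cells of $\mathcal I\times\mathcal J$. It now suffices to prove that
$$\mathbb E\big[1_{\mathcal E}(\pi)\,U_f(\pi)\,U_g^*(\pi')\big]\le\mathbb EU_f\;\mathbb EU_g\;\mathbb E[1_{\mathcal E}N].$$

Let $H$ be the group that permutes positions within the pieces of $\mathcal I$. Let $H'$ be the group that permutes values within the pieces of $\mathcal J$. For $\gamma\in H$ and $\gamma'\in H'$, the map $(\pi,\pi')\mapsto(\gamma'\pi\gamma,\gamma'\pi'\gamma)$ preserves both the joint distribution and the event $\mathcal E$.

Fix $(\pi,\pi')$. Prescribe the patterns of $\gamma'\pi\gamma$ on the pieces of $\mathcal I$, and the patterns of $(\gamma'\pi'\gamma)^{-1}$ on the pieces of $\mathcal J$. We count the $(\gamma,\gamma')$ that produce them. The element $\gamma$ is determined by the patterns of $\gamma'\pi$ on the pieces of $\mathcal I$. There are at most $N(\pi)$ possibilities for these patterns, since $\gamma'$ can reorder two values only if they lie in the same piece. Once $\gamma$ is known, the second prescription determines $\gamma'$. So there are at most $N(\pi)$ solutions.

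There are $|H|\,|H'|$ prescriptions in all. Therefore the average of $U_f(\gamma'\pi\gamma)\,U_g^*(\gamma'\pi'\gamma)$ over $H\times H'$ is at most $N(\pi)\,\mathbb EU_f\,\mathbb EU_g$, as required. ∎

**Lemma 3.5.** *We have $\mathbb E[1_{\mathcal E}N]\le\prod_{I\in\mathcal I}\big(K|I|^2s'/n^2\big)$.*

*Proof.* A uniform bijection between two $n$-sets contains $k$ prescribed points with probability at most $(n-k)!/n!\le(e/n)^k$.

We first bound $\mathbb EN$ for any $n$ and any pieces of size at most $\ell=4L$. For $k\le\ell$ we have $k!\le1+\ell!\binom k2$. Thus $N\le\sum_j(\ell!)^jN_j$, where $N_j$ counts the sets of $j$ disjoint pairs of points in which each pair lies in a single rectangle $A\times A'$. Since
$$\mathbb EN_j\le\frac{(n\ell)^{2j}}{j!}\Big(\frac en\Big)^{2j},$$
we obtain $\mathbb EN\le\exp(e^2\ell^2\ell!)\le K$.

Now take a union bound over the witnesses for $\mathcal E$. For each $I$, there are at most $|I|^2\cdot16Ls'$ ways to choose two positions in $I$ and linked values for them. The resulting $2a$ points all occur with probability at most $(e/n)^{2a}$. Deleting them divides $N$ by at most $\ell^{2a}$. It leaves a uniform bijection, to which the preceding paragraph applies. ∎

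**Proposition 3.6.** *If $a\ge b\ge1$, then*
$$\sum_{|\mathcal I|=a,\ |\mathcal J|=b}\theta^{-(s+s')/4}\,|Z_{\mathcal I,\mathcal J}|\le\Lambda\,\frac{K^{a+b}\,n^{b-a}}{b!}.$$
*If $b\ge a\ge1$, the same bound holds with $a$ and $b$ exchanged on the right.*

*Proof.* We have $|I|^2\le K\theta^{-|I|/2}$ and $(s')^a\le a!\,K^a\theta^{-s'/2}$. Combining these with (3.5) and Lemmas 3.4 and 3.5 gives
$$|Z_{\mathcal I,\mathcal J}|\le\Lambda K^{a+b}\,\theta^{(s+s')/2}\,a!\,n^{-2a}.$$
There are at most $n$ blocks of each length, so $\sum_{|\mathcal I|=a}\theta^{s/4}\le(Kn)^a/a!$, and similarly for $\mathcal J$. This proves the first bound. The second follows by replacing $\pi$ with $\pi^{-1}$, since $\mathsf R_{\mathcal I,\mathcal J}$ is self-adjoint. ∎

### 3.4. The leading terms

*Proof of Theorem 3.1.* By Proposition 3.6, the terms of Theorem 3.3 with $a\ne b$ total $O(\Lambda/n)$. For each $a$, those with $b=a$ total at most $\Lambda K^a/a!$ in absolute value. In view of (3.1), it suffices to fix $a\ge1$ and show that the latter terms sum to $S_a+o(\Lambda)$.

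Fix a large number $r$. The terms with $s>r$ or $s'>r$ contribute $O_a(\theta^{r/4}\Lambda)$. Consider one of the remaining $O_{a,r}(n^{2a})$ terms. By (3.4), we have $|\bar f^{\mathcal I}|=O_{a,r}(\lambda([n]))$ pointwise, and similarly for $g$.

Let $\nu$ be the total number of points in the cells of $\mathcal I\times\mathcal J$. The event $\nu>2a$ has probability $O_{a,r}(n^{-2a-1})$, so by (3.6) it contributes $O_{a,r}(\Lambda n^{-2a-1})$.

The operator $1-\mathsf M_c$ vanishes wherever $c$ has fewer than two points. So on the event $\nu\le2a$, there is a contribution only if the blocks can be numbered so that each cell $(I_j,J_j)$ has exactly two points. In that case $\mathsf R_{\mathcal I,\mathcal J}$ acts as $\prod_j(1-\mathsf M_{I_j,J_j})$.

Fix such a matching of the blocks, together with pairs $P_j\subseteq I_j$ and $Q_j\subseteq J_j$. The event that $\nu=2a$ and $\pi(P_j)=Q_j$ for all $j$ has probability $(2/n^2)^a(1+O_{a,r}(1/n))$. Given this event, the following three objects are independent and uniform:

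- the signs $\eta_j$ recording whether $\pi$ increases on $P_j$, or equivalently whether $\pi^{-1}$ increases on $Q_j$;
- the injection sending the other positions in the blocks of $\mathcal I$ to values outside the blocks of $\mathcal J$;
- the injection sending the other values in the blocks of $\mathcal J$ to positions outside the blocks of $\mathcal I$.

Given $\eta$, the patterns of $\pi$ on the blocks of $\mathcal I$ are within $O_{a,r}(1/n)$ in total variation of those of $Y^\eta$ with $\mathbf y=\mathbf Q/n$. This follows by coupling $\pi_i$ with $\lceil nY_i\rceil$. The corresponding statement holds for $\pi^{-1}$. Moreover, $\partial_{\mathbf P}\bar f^{\mathcal I}=\partial_{\mathbf P}f^{\mathcal I}$, because the pairs avoid the gaps. For functions $u,v$ of uniform signs,
$$\mathbb E\Big[u\cdot\prod_j(1-\mathsf M_{I_j,J_j})v\Big]=4^{-a}\Big(\sum_\eta\eta_1\cdots\eta_a\,u(\eta)\Big)\Big(\sum_\eta\eta_1\cdots\eta_a\,v(\eta)\Big).$$
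The event therefore contributes
$$(2n^2)^{-a}\,\partial_{\mathbf P}f^{\mathcal I}(\mathbf Q/n)\,\partial_{\mathbf Q}g^{\mathcal J}(\mathbf P/n)+O_{a,r}(\Lambda n^{-2a-1}).$$

Each matching can be numbered in $a!$ ways. Summing over all terms with $s,s'\le r$, we obtain
$$\frac1{a!\,(2n^2)^a}\sum_{\mathbf P,\mathbf Q}F_{\mathbf P}(\mathbf Q/n)\,G_{\mathbf Q}(\mathbf P/n)+O_{a,r}(\Lambda/n).\tag{3.7}$$
Here $F_{\mathbf P}$ is the sum of $\partial_{\mathbf P}f^{\mathcal I}$ over the families of total length at most $r$ that consist of $a$ blocks, one containing each $P_j$. The function $G_{\mathbf Q}$ is defined likewise.

It remains to compare $F_{\mathbf P}$ with $\partial_{\mathbf P}f$. If a cutting $\alpha$ separates the two elements of some $P_j$, then $\partial_{\mathbf P}f^\alpha=0$. Group the other cuttings by the blocks that contain the pairs. Then (3.2) gives
$$\partial_{\mathbf P}f=\sum_{\mathcal I}\partial_{\mathbf P}f^{\mathcal I},\tag{3.8}$$
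summed over the families in which every $P_j$ lies in a block and every block contains some $P_j$.

There are $O_a(s^{2a})$ such families of total length $s$. Each contributes $O_a(\theta^s\lambda([n]))$. To see this, replace $u_A$ by $1$ in (3.4) for the at most $2a$ pieces that meet the pairs, and argue as for (3.5). Each term also vanishes unless every $P_j$ has diameter less than $4L$.

Thus only $O_a(n^a)$ tuples $\mathbf P$ matter, and for all of them $F_{\mathbf P}$ and $\partial_{\mathbf P}f$ are $O_a(\lambda([n]))$. In all but $O_{a,r}(n^{a-1})$ of these tuples, the pairs are at mutual distance greater than $r$. For such a tuple, the terms of (3.8) with $s\le r$ are exactly the terms of $F_{\mathbf P}$. Hence
$$F_{\mathbf P}=\partial_{\mathbf P}f+O_a\big(\theta^{r/2}\lambda([n])\big).$$
The same holds for $G_{\mathbf Q}$. So (3.7) equals $S_a+O_a(\theta^{r/2}\Lambda)+O_{a,r}(\Lambda/n)$. Let $n\to\infty$ and then $r\to\infty$. ∎

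## 4. Two-sided asymptotics for pattern weights

**Theorem 4.1.** *Let $f$ and $g$ be pattern weights with positive growth rates.*

(a) *For some $p$, the ratio $\mathbb E[fg^*]/(\mathbb Ef\,\mathbb Eg)$ converges to a finite positive limit along each residue class modulo $p$.*

(b) *If $f$ is irreducible, then $\kappa_f=\lim\mathbb E[f\delta]/(2\,\mathbb Ef)$ exists and does not depend on $b_0$ or $b_1$.*

(c) *If $f$ and $g$ are both irreducible, then the ratio in* (a) *converges to $e^{2\kappa_f\kappa_g}$.*

Theorem 1.2 is part (a) for indicator functions. Theorem 1.1 follows from parts (b) and (c) together with Lemma 2.2.

A pattern weight need not be dominated by its growth rate, because it may have several dominant classes. We therefore decompose it first.

### 4.1. Itineraries

Choose $p$ so that Lemma 2.1(b) holds for both weights. Let $h$ be the largest number of dominant classes met by an admissible sequence for $f$.

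Label each of the $n-d+1$ states of an admissible sequence by its phase if it lies in a dominant class, and by a star otherwise. The resulting word consists of stars and at most $h$ *visits*. Each visit runs cyclically through the phases of a different dominant class. Call any word of this shape an *itinerary*. By Lemma 2.1(a), the labels depend only on patterns. Hence
$$f=\sum_{\mathbf t}f_{\mathbf t},$$
where $f_{\mathbf t}$ is the local weight obtained by multiplying $f$ by the indicators of the labels in $\mathbf t$.

Choose $\lambda_0<\lambda$ larger than the spectral radius of $1_*T1_*$. Put $\lambda_i=\lambda_0$ if the $i$th label of $\mathbf t$ is a star, and $\lambda_i=\lambda$ for all other $i\in[n]$. Then $f_{\mathbf t}$ is dominated by $(\lambda_i)$, with $C$ independent of $n$ and $\mathbf t$. Indeed, cut any interval at the boundedly many ends of visits, and apply Lemma 2.1(b) or (c) to each part.

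If $\mathbf t$ has $j$ stars, then $\lambda_{\mathbf t}:=\prod_i\lambda_i=\lambda^n(\lambda_0/\lambda)^j$. There are $O((j+1)^hn^{k-1})$ itineraries with $j$ stars and $k\ge1$ visits. Therefore
$$\sum_{\mathbf t}\lambda_{\mathbf t}=O(n^{h-1}\lambda^n).\tag{4.1}$$

Call an itinerary $\varepsilon$-*regular* if it has $h$ visits, each of length at least $\varepsilon n$, and at most $1/\varepsilon$ stars. The same count shows that
$$\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ \frac1{n^{h-1}\lambda^n}\sum_{\mathbf t\text{ not }\varepsilon\text{-regular}}\lambda_{\mathbf t}=0.\tag{4.2}$$

The *type* of an itinerary records the numbers of stars before, between, and after its visits. It also records the first phase of each visit and its length modulo $p$. The type determines $n$ modulo $p$.

**Lemma 4.2.** *There are constants $c\ge0$, one for each type with $h$ visits, and continuous functions $\phi_{\Omega,j}$ on $[0,1]$ depending only on $w$, with the following property.*

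*Fix $\varepsilon>0$ and $a\ge0$, and let $\mathbf t$ be $\varepsilon$-regular. Let the pairs $P_i$ have diameters $j_i<m$, and lie at distance at least $\sqrt n$ from each other and from the ends of the visits. If $\Omega_i$ is the label at $\min P_i$, then uniformly*
$$\lambda^{-n}\,\partial_{\mathbf P}f_{\mathbf t}(\mathbf y)=c\prod_{i=1}^a\phi_{\Omega_i,j_i}(y_i)+o(1).$$

*Moreover, each residue class of $n$ modulo $p$ has a type with $c>0$.*

*Proof.* We have
$$\mathbb Ef_{\mathbf t}=\langle b_0,\,1_{t_1}T1_{t_2}T\cdots T1_{t_{n-d+1}}b_1\rangle.$$
A visit beginning in the phase $\Omega$ contributes a high power of $\Theta_\Omega$, followed by fewer than $p$ further steps. By Lemma 2.1(b), $\lambda^{-n}\mathbb Ef_{\mathbf t}$ converges to a number
$$c=\langle b_0,\,V_0\Pi_1V_1\cdots\Pi_hV_hb_1\rangle.$$
Here the $\Pi_i$ are the projections of the initial phases of the visits. The $V_i$ are positivity-preserving operators determined by the type. This is the case $a=0$.

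Take an admissible sequence with $h$ visits, truncated to begin in the first visit and end in the last. We can prolong the last visit to reach any residue modulo $p$. For the resulting type, each $V_i$ is nonzero, because admissibility is an open condition. The kernels of the $\Pi_i$ are positive, so $c>0$.

Now consider a pair of diameter $j$ whose smaller element has label $\Omega$. The $p$ steps before that state and the $p$ steps after it contribute $\Theta_\Omega^2$. Since $p\ge m$, the two coordinates of the pair are among the integration variables in the kernel of $\Theta_\Omega^2$. Setting them equal to $y$ and taking the signed sum over the two tie-breaks replaces $\Theta_\Omega^2$ with an operator $G(y)$. Its kernel is bounded and depends continuously on $y$ in $L^2$.

Because $\Pi_\Omega$ has rank one, we can define $\phi_{\Omega,j}$ by
$$\Pi_\Omega G(y)\Pi_\Omega=\lambda^{2p}\phi_{\Omega,j}(y)\,\Pi_\Omega.$$
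Then, uniformly in $y$,
$$\Theta_\Omega^kG(y)\Theta_\Omega^k=\phi_{\Omega,j}(y)\,\Theta_\Omega^{2k+2}+o(\lambda^{2kp})\qquad(k\to\infty).$$
Apply this at each pair with $k=\lfloor\sqrt n/(3p)\rfloor$. This reduces the assertion to the case $a=0$. ∎

### 4.2. Summing over itineraries

*Proof of Theorem 4.1.* For a dominant class $\mathcal K$, let $\Phi_{\mathcal K}(y)$ be the average of $\sum_j\phi_{\Omega,j}(y)$ over the phases $\Omega$ of $\mathcal K$. Let $\mu$ be the growth rate of $g$, and use primes for the other objects associated with $g$.

Fix a type for $f$ with $h$ visits and a type for $g$ with $h'$ visits. Consider itineraries $\mathbf t$ and $\mathbf t'$ of these types whose visit lengths, divided by $n$, converge to vectors $\xi$ and $\xi'$ with positive entries. The vector $\xi$ divides $[0,1]$ into intervals, one for each visit. Put $\Phi(x,y)=\Phi_{\mathcal K}(y)$ when $x$ lies in the interval of the visit to $\mathcal K$. Define $\Phi'$ in the same way, and set
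$$\Xi=\frac12\int_0^1\!\!\int_0^1\Phi(x,y)\,\Phi'(y,x)\,dx\,dy.$$
The quantity $\Xi$ is continuous in $(\xi,\xi')$ and bounded independently of the types.

Consider $S_a$ for the weights $f_{\mathbf t}$ and $g_{\mathbf t'}$. By (2.1), the tuples not covered by Lemma 4.2 contribute $o((\lambda\mu)^n)$. On the other tuples, the summand factors asymptotically. The labels are periodic along each visit and the functions $\phi_{\Omega,j}$ are continuous, so a Riemann sum gives
$$(\lambda\mu)^{-n}S_a\longrightarrow cc'\,\Xi^a/a!.$$
By Theorem 3.1 and (3.1),
$$(\lambda\mu)^{-n}\,\mathbb E[f_{\mathbf t}\,g_{\mathbf t'}^*]\longrightarrow cc'e^{\Xi}.\tag{4.3}$$
This holds along every such sequence of itineraries, so it is uniform over $\varepsilon$-regular itineraries.

The same two results show that $\mathbb E[f_{\mathbf t}g_{\mathbf t'}^*]=O(\lambda_{\mathbf t}\mu_{\mathbf t'})$ for all itineraries. Thus (4.1) and (4.2) let us restrict attention to regular ones, of which there are finitely many types for each $\varepsilon$.

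The itineraries of a given type form a lattice of mesh $p/n$ in the simplex of vectors $\xi$. Write $\int d\xi$ for integration over the first $h-1$ coordinates, with no integration if $h=1$. Let $n\to\infty$ in a fixed residue class, and then let $\varepsilon\to0$. We obtain
$$\frac{\mathbb Ef}{(n/p)^{h-1}\lambda^n}\longrightarrow\sum c\int d\xi,\qquad\frac{\mathbb E[fg^*]}{(n/p)^{h+h'-2}(\lambda\mu)^n}\longrightarrow\sum\sum cc'\iint e^{\Xi}\,d\xi\,d\xi',\tag{4.4}$$
where the sums run over the types belonging to that residue class. These sums are finite by (4.1) and positive by Lemma 4.2. The ratio in (a) therefore converges to a weighted average of the numbers $e^\Xi$. This proves (a).

If $f$ is irreducible, then $h=1$ and $\Phi(x,y)=\Phi_{\mathcal K}(y)$ for every type. By (2.1) and (2.2), we have $\mathbb E[f_{\mathbf t}\delta]=O(\lambda_{\mathbf t})$. By Lemma 4.2, for each fixed type,
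$$\lambda^{-n}\,\mathbb E[f_{\mathbf t}\delta]\longrightarrow c\int_0^1\Phi_{\mathcal K}(y)\,dy.$$
Summing over types proves (b), with $\kappa_f=\frac12\int_0^1\Phi_{\mathcal K}$. If $g$ is also irreducible, then $\Xi=\frac12(2\kappa_f)(2\kappa_g)$ for all types. This proves (c). ∎

## 5. Inverse statistics

### 5.1. Asymptotic normality

*Proof of Theorem 1.3.* Let $f$ be the indicator of $\mathfrak S_n(\Gamma)$. For real $z$ with $|z|\le1$, put $g=\prod_ie^{z\chi_{n,i}-|z|}$. This is a local weight whose factors lie in $[e^{-2},1]$. Therefore
$$\mathbb Eg_{[1,j]}\ge e^{-2m}\,\mathbb Eg_{[1,i-1]}\;\mathbb Eg_{[i,j]}.$$
It follows that $g$ is dominated by $\mu_i=\mathbb Eg_{[1,i]}/\mathbb Eg_{[1,i-1]}$, and that $\mu([n])=\mathbb Eg$.

Changing one tie-break multiplies $g$ by $e^{O(z)}$. So for $a\ge1$, the bound (2.1) for $g$ improves by a factor $O(|z|)$. Theorem 3.1 now gives
$$\mathbb E[f_{\mathbf t}g^*]=\mathbb Ef_{\mathbf t}\,\mathbb Eg+\big(O(|z|)+o(1)\big)\lambda_{\mathbf t}\,\mathbb Eg,$$
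uniformly in $\mathbf t$ and $z$. By (4.1) and (4.4), we have $\sum_{\mathbf t}\lambda_{\mathbf t}=O(\mathbb Ef)$. Hence
$$\frac1{\alpha_n(\Gamma)}\sum_{\pi\in\mathfrak S_n(\Gamma)}e^{zX_n(\pi^{-1})}=\big(1+O(|z|)+o(1)\big)\,\mathbb Ee^{zX_n}.\tag{5.1}$$

Over all of $\mathfrak S_n$, the variable $(X_n-e_n)/\sqrt{v_n}$ is asymptotically standard normal [3, Theorem 1.2]. Also, $X_n$ is a sum of $m$ sums of independent bounded variables. By the inequalities of Hölder and Hoeffding, $\mathbb Ee^{z(X_n-e_n)}\le e^{Kz^2n}$ for all real $z$. This gives uniform integrability, so for $z=u/\sqrt{v_n}$ with $u$ fixed we have
$$\mathbb Ee^{z(X_n-e_n)}\longrightarrow e^{u^2/2}.$$
By (5.1), the same limit holds for $X_n(\pi^{-1})$ over $\mathfrak S_n(\Gamma)$. Convergence of moment generating functions on the real line implies convergence in distribution [4]. ∎

### 5.2. Computing $\kappa$ from clusters

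Let $f=s^{\operatorname{occ}_\sigma}$ be irreducible. Let $x_0$ be the reciprocal of $\lim(\mathbb Ef)^{1/n}$, where $f$ is now not rescaled. Writing $|c|$ for the length of a cluster, define
$$\omega(x)=1-x-\sum_c(s-1)^{\operatorname{mk}(c)}\frac{x^{|c|}}{|c|!},\qquad\widetilde R(x)=\sum_c(s-1)^{\operatorname{mk}(c)}\,\delta(\pi(c))\frac{x^{|c|}}{(|c|-1)!}.$$

**Proposition 5.1.** *If both power series converge for $|x|<x_0$, then*
$$\kappa_f=\lim_{x\uparrow x_0}\frac{\widetilde R(x)}{-2x\,\omega'(x)}.$$

*Proof.* Define a linear map by $\mathcal D(1)=0$ and $\mathcal D(\mathbf G_\pi)=\delta(\pi)x^n/(n-1)!$ for $\pi\in\mathfrak S_n$.

Let $\pi$ and $\tau$ have lengths $k$ and $l$, and sum $\delta$ over the terms of $\mathbf G_\pi\mathbf G_\tau$. Pairs of consecutive values lying in different factors cancel when the two values are exchanged. What remains is
$$\binom{k+l-1}{k-1}\delta(\pi)+\binom{k+l-1}{l-1}\delta(\tau).$$
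Thus $\mathcal D(uv)=\mathcal D(u)\Psi(v)+\Psi(u)\mathcal D(v)$. Applying $\mathcal D$ and $\Psi$ to (2.3) gives
$$\sum_nn\,\mathbb E[f\delta]\,x^n=\frac{\widetilde R}{\omega^2},\qquad\sum_nn\,\mathbb Ef\,x^n=\frac{-x\omega'}{\omega^2}.$$
The ratio of the coefficients tends to $2\kappa_f$, and the second series diverges at $x_0$ by (4.4). So the ratio of the two sums tends to $2\kappa_f$ as $x\uparrow x_0$. ∎

Reversal and complementation change the sign of $\delta$, and hence of $\kappa_\sigma$. The first two examples below therefore cover all patterns of length 3.

**Monotone patterns.** Take $\sigma=12\cdots m$ and $s=0$. Every cluster is increasing, so $\delta(\pi(c))=|c|-1$ and $\widetilde R=-x^2\omega''$. Hence
$$\kappa_{12\cdots m}=\frac{x_0\,\omega''(x_0)}{2\,\omega'(x_0)},\qquad\text{where}\quad\omega(x)=\sum_{j\ge0}\Big(\frac{x^{jm}}{(jm)!}-\frac{x^{jm+1}}{(jm+1)!}\Big).$$
For $m=3$ we have $\omega''+\omega'+\omega=0$ and $\omega(x_0)=0$. So $\kappa_{123}=-x_0/2\approx-0.6046$. With $\pi$ now denoting the usual constant, $x_0=2\pi/(3\sqrt3)$ [7], and
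$$\alpha_n(123,123)\sim e^{2\pi^2/27}\,\frac{\alpha_n(123)^2}{n!},\qquad\alpha_n(123,321)\sim e^{-2\pi^2/27}\,\frac{\alpha_n(123)^2}{n!}.$$

**The pattern $132$.** A cluster with $k$ marked occurrences has length $2k+1$. Its inverse arises from the inverse of a cluster with $k-1$ occurrences as follows: add 2 to every letter, prepend 1, and insert 2 after any one of the $2k-1$ old letters. The insertion adds a descent unless it is made within an existing descent.

Hence there are $(2k-1)!!$ clusters, and their mean inverse descent number satisfies $m_1=1$ and $m_k=1+\frac{2k-2}{2k-1}m_{k-1}$. This gives $m_k=(2k+1)/3$, so the mean of $\delta$ is $2(k-1)/3$. At $s=0$ we obtain
$$\omega'(x)=-e^{-x^2/2},\qquad\widetilde R(x)=\frac x3\Big(2-(x^2+2)e^{-x^2/2}\Big).$$
Therefore
$$\kappa_{132}=\frac{2e^{x_0^2/2}-x_0^2-2}{6}\approx0.1474,\qquad\text{where}\quad\int_0^{x_0}e^{-u^2/2}\,du=1.$$

**Descents.** Take $\sigma=21$ and $s=t>0$ with $t\ne1$. Every cluster is decreasing, so $\widetilde R=x^2\omega''$. Here $\omega=(t-e^{(t-1)x})/(t-1)$ and $x_0=(\log t)/(t-1)$. Thus the weight $t^{\operatorname{des}}$ has $\kappa=-\frac12\log t$, a formula that also holds for $t=1$.

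### 5.3. Inverse descent and peak polynomials

We can now evaluate the three families of polynomials in [17] asymptotically for every pattern.

**Theorem 5.2.** *Let $\sigma$ have length at least 3, let $s\ge0$ and $t>0$, and put $f=s^{\operatorname{occ}_\sigma}$. Then*
$$\mathbb E[f\,t^{\operatorname{ides}}]\sim t^{-\kappa_f}\,\mathbb Ef\;\mathbb Et^{\operatorname{des}},\qquad\mathbb E[f\,t^{\operatorname{ipk}}]\sim\mathbb Ef\;\mathbb Et^{\operatorname{pk}},\qquad\mathbb E[f\,t^{\operatorname{ilpk}}]\sim\mathbb Ef\;\mathbb Et^{\operatorname{lpk}}.$$

*Proof.* All the weights involved are irreducible, so Theorem 4.1(c) applies. The weight $t^{\operatorname{des}}$ has $\kappa=-\frac12\log t$. The weight $t^{\operatorname{pk}}$ is invariant under reversal, so it has $\kappa=0$. The weight $t^{\operatorname{lpk}}$ differs from $t^{\operatorname{pk}}$ only in the factor $b_0$, so it also has $\kappa=0$. ∎

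At the level of these asymptotics, avoiding $\sigma$ shifts the inverse descent number by the constant $-\kappa_\sigma$ and leaves the two inverse peak statistics unchanged.

## 6. Conclusion

We have shown that local conditions on a permutation and on its inverse are independent up to a bounded factor, even when both conditions are exponentially unlikely. For irreducible weights the factor is $e^{2\kappa_f\kappa_g}$, and each $\kappa$ is a one-sided quantity. We close with three problems.

First, our weights are nonnegative, so our results do not locate the zeros in Zhuang's real-rootedness conjecture. A version of Theorem 4.1 for complex weights would be a natural route to two-sided local limit theorems.

Second, Theorem 3.3 is exact, and it is natural to ask whether it yields a complete asymptotic expansion in powers of $1/n$.

Third, for an involution the cells $(I,J)$ and $(J,I)$ determine each other, so each interacting pair should be counted only once. This suggests the following statement, which we have not proved.

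**Conjecture 6.1.** *For every pattern $\sigma$ of length at least 3, the proportion of involutions in $\mathfrak S_n$ that avoid $\sigma$ is asymptotic to $e^{\kappa_\sigma^2}\alpha_n(\sigma)/n!$.*
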